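# Nonequilibrium fluctuation-response relations at all orders and their inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluctuation-response relations (FRRs) express the covariances of time-integrated observables of a Markov jump process through its responses. They do not describe non-Gaussian fluctuations, and out of equilibrium they cannot be solved for the responses. We remove both restrictions for steady states. First, we derive exact FRRs for cumulants of every order and resum them into a formula for the whole generating function in terms of linear static responses. Second, we derive inverse FRRs, in which static responses are the roots of a quadratic equation built from the first three cumulants of the occupation times of three states. As a result, on every graph and for almost all rates, three orders of cumulants determine the rate matrix up to an unavoidable reversal ambiguity, and determine the entropy production uniquely. We also obtain a tight lower bound on dissipation from three observed states and a tight upper bound on fluctuations of any size.

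## I. Introduction

Near equilibrium, the fluctuation-dissipation theorem can be read in two directions: responses predict fluctuations, and fluctuations predict responses [1]. Far from equilibrium, a response can still be written as a correlation function [2]. That correlation, however, involves an auxiliary observable whose construction requires knowledge of the dynamics.

Identities of another kind, called fluctuation-response relations (FRRs), have recently been found for Markov jump processes. They write a steady-state covariance as a sum, over edges, of products of static responses. They were obtained for currents [3], then by Ptaszyński, Aslyamov, and Esposito for state observables [4], and for mixed covariances [5]. They have since been extended to finite times and driven processes [6], Langevin dynamics [7], finite frequencies [8], general Markov processes [9], and jump processes with memory [10].

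All these identities are formulated for second moments, which leaves two questions. Do responses also fix the higher cumulants? And can responses be recovered from fluctuations? The second question matters most for state observables, which are recorded by detectors that integrate over many jumps [11]. Covariances cannot answer it: a network of $N$ states can have $(N-1)^2$ independent response coefficients, but only $N(N-1)/2$ independent covariances of occupation times. Even the full large deviation function of occupation times need not identify a nonreversible process [12]. The information in their complete law has recently been analyzed in terms of time reversal and principal minors [13].

In this article, we answer both questions. We show that the FRR of Ref. [4] is the first member of a hierarchy covering all cumulants [Eq. (6)], and we give a closed relation for the generating function [Eq. (7)]. We then show that the third cumulant supplies the information missing from covariances, which yields inverse FRRs [Eq. (10)]. These give a necessary and sufficient test of detailed balance, a bound on entropy production [Eq. (13)], and a reconstruction of generic networks (Sec. III D). Finally, we sharpen the traffic bound on variances of Ref. [4] and extend it to large deviations [Eqs. (15) and (16)].

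## II. Framework

### A. Setup

We consider a Markov jump process on a connected graph with $N$ states. Each edge $e$ carries two directed edges $a=\pm e$, with source $s(a)$, target $t(a)$, and rate $W_a=\exp X_a$, where $X_{\pm e}=B_e\pm S_e/2$. The rate matrix $\mathbb W$ has a unique steady state $\boldsymbol\pi$. We use the fluxes $\varphi_a=W_a\pi_{s(a)}$, currents $j_e=\varphi_{+e}-\varphi_{-e}$, traffics $\tau_e=\varphi_{+e}+\varphi_{-e}$, and entropy production rate $\dot\sigma=\sum_e j_e\ln(\varphi_{+e}/\varphi_{-e})$.

We also use the flux matrix $\mathbb K$, with elements

$$K_{mn}=-W_{mn}\pi_n .\tag{1}$$

Its rows and columns sum to zero, and its left and right kernels consist of constant vectors. Time reversal transposes $\mathbb K$, so $\mathbb W$ obeys detailed balance if and only if $\mathbb K$ is symmetric.

### B. Observables

We study time-integrated observables

$$\hat o(t)=\frac1t\Big[\int_0^t o_{n(t')}\,dt'+\sum_a x_a\nu_a(t)\Big],\tag{2}$$

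where $n(t)$ is the state, $\nu_a(t)$ counts jumps along $a$, and $x_{-e}=-x_{+e}$. State observables are those with $x_a=0$. The scaled cumulant generating function and the joint cumulants are

$$\lambda(\boldsymbol k)=\lim_{t\to\infty}\frac1t\ln\big\langle e^{t\sum_\alpha k_\alpha\hat o_\alpha(t)}\big\rangle,\qquad
\langle\!\langle\mathcal O_1,\dots,\mathcal O_\ell\rangle\!\rangle=\partial_{k_1}\cdots\partial_{k_\ell}\lambda\big|_{\boldsymbol k=0}.\tag{3}$$

For $\ell=1$ this is the mean $\mathcal O=\sum_n o_n\pi_n+\sum_a x_a\varphi_a$. For $\ell=2$ it is the covariance studied in Refs. [3–5].

We write $\rho_n$ for the fraction of time spent in state $n$, divided by $\pi_n$. Given a reference state $r$, we define the zero-mean state observables $Y_i=\rho_i-\rho_r$.

### C. Static responses

Static responses are derivatives of steady-state quantities at fixed weights $o_n$ and $x_a$. We abbreviate $d_a=d_{X_a}$, so that $d_{S_e}=(d_{+e}-d_{-e})/2$. For example, $d_aY_i=d_a\ln(\pi_i/\pi_r)$.

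For $i,j\neq r$ we define the response matrix

$$Z_{ij}=\sum_{a\in\, r\to j}\frac{1}{\varphi_a}\,d_a\ln\frac{\pi_i}{\pi_r},\tag{4}$$

where the sum runs along a path from $r$ to $j$. If $r$ and $j$ are neighbors, $Z_{ij}$ is a single response per unit flux. Appendix A shows that the sum does not depend on the path and that

$$\mathbb Z=\big(\mathbb K^{(r)}\big)^{-1},\tag{5}$$

where the superscript denotes removal of row and column $r$. Thus $\mathbb Z$ and $\boldsymbol\pi$ determine $\mathbb W$.

## III. Results

### A. Fluctuation-response relations at all orders

Our first result, proven in Appendix B, holds for every $\ell\ge1$ and all observables of the form (2):

$$\langle\!\langle\mathcal O_1,\dots,\mathcal O_\ell,\mathcal O'\rangle\!\rangle=\sum_a\frac1{\varphi_a}\,d_a\langle\!\langle\mathcal O_1,\dots,\mathcal O_\ell\rangle\!\rangle\;d_a\mathcal O'\tag{6a}$$

$$=\sum_e\frac4{\tau_e}\,d_{S_e}\langle\!\langle\mathcal O_1,\dots,\mathcal O_\ell\rangle\!\rangle\;d_{S_e}\mathcal O'.\tag{6b}$$

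The case $\ell=1$ is the FRR of Refs. [3–5]. Each further cumulant follows from the response of the preceding one, with the same edge weights.

The responses of mean values alone also suffice. Let $F(\xi)=e^\xi-1-\xi$. For every real $k$, the equations

$$\varphi_a\xi_a=k\,d_a\mathcal O+\sum_{a'}\varphi_{a'}F(\xi_{a'})\,d_a\ln\pi_{s(a')}\tag{7a}$$

have exactly one real solution $\{\xi_a\}$, and

$$\lambda(k)=k\mathcal O+\sum_a\varphi_aF(\xi_a).\tag{7b}$$

All coefficients are evaluated at the unperturbed rates. Linear static responses therefore determine fluctuations of arbitrary size.

Since $F$ starts at second order, Eq. (7a) can be solved by iteration in powers of $k$. With $\psi_a=d_a\mathcal O/\varphi_a$, the first step gives the known variance $\sum_a\varphi_a\psi_a^2$. The second gives

$$\langle\!\langle\mathcal O,\mathcal O,\mathcal O\rangle\!\rangle=\sum_a\varphi_a\psi_a^3+3\sum_{a,a'}\psi_a\,\varphi_{a'}\psi_{a'}^2\,d_a\ln\pi_{s(a')}.\tag{8}$$

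### B. Inverse fluctuation-response relations

We now turn to our main result. Take any three distinct states $r,i,j$, and define

$$c_{ij}=\langle\!\langle Y_i,Y_j\rangle\!\rangle,\qquad b_i=\langle\!\langle\rho_r,Y_i\rangle\!\rangle,$$

$$p_{ij}=\tfrac12\Big[\langle\!\langle Y_i,Y_i,Y_j\rangle\!\rangle-(c_{ii}+2b_i)\,c_{ij}-b_j\,c_{ii}\Big].\tag{9}$$

These quantities involve only the occupation times of the three chosen states. Whatever the rest of the network may be, we have (Appendix C)

$$Z_{ij}+Z_{ji}=c_{ij},\tag{10a}$$

$$Z_{ij}\,Z_{ji}=p_{ij}.\tag{10b}$$

The two responses are thus the roots of $z^2-c_{ij}z+p_{ij}=0$. No rates, fluxes, or auxiliary observables enter the coefficients.

Equation (10a) restates the known covariance formula and fixes the reciprocal part of the response. Equation (10b) fixes the magnitude of the nonreciprocal part:

$$\Omega_{rij}\equiv Z_{ij}-Z_{ji},\qquad \Omega_{rij}^2=c_{ij}^2-4p_{ij}.\tag{11}$$

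No statistics of occupation times can fix its sign, because time reversal preserves these statistics and transposes $\mathbb Z$.

Appendix A shows that $Z_{ij}\ge0$, with equality exactly when $r$ separates $i$ from $j$. The third cumulant is therefore confined between two functions of the covariances:

$$0\le 4p_{ij}\le c_{ij}^2.\tag{12}$$

The lower bound is attained if and only if every path between $i$ and $j$ passes through $r$. By Eq. (5), the upper bound is attained for all pairs $i,j$ if and only if $\mathbb W$ obeys detailed balance. Hence every violation of detailed balance by $\mathbb W$ is visible in the first three cumulants of occupation times, although these observables are even under time reversal.

### C. Lower bound for entropy production

The inverse FRRs also quantify irreversibility. Let $\Omega=(c_{ij}^2-4p_{ij})^{1/2}$ and $\Delta=c_{ii}c_{jj}/4-p_{ij}$. For any three states of any network (Appendix D),

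$$\dot\sigma\ge\frac{2\Omega}{\Delta}\left[\operatorname{artanh}\frac{\Omega}{c_{ij}}+\operatorname{artanh}\frac{\Omega}{c_{ii}-c_{ij}}+\operatorname{artanh}\frac{\Omega}{c_{jj}-c_{ij}}\right].\tag{13}$$

The right-hand side is understood as zero when $\Omega=0$. The bound requires neither the detection of jumps nor knowledge of the number of hidden states. It is an equality for every ring, with arbitrary rates and any number of states.

### D. Reconstruction of the network

When all states are observed, the signs of different $\Omega_{rij}$ constrain each other. In this subsection we assume at most one edge between two states, since parallel edges enter $\mathbb W$ only through their sum.

A *block* of a graph is a maximal connected subgraph that cannot be disconnected by removing one of its states. By *reversing* a block, we mean exchanging $\varphi_{+e}\leftrightarrow\varphi_{-e}$ on all its edges at fixed $\boldsymbol\pi$. If the graph is a single block, this is ordinary time reversal. We call $\mathbb W$ *nondegenerate* if

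$$\Omega_{rij}^2\neq0\quad\text{and}\quad\Omega_{rij}^2\neq\Omega_{ril}^2\tag{14}$$

for all triples $r,i,j$ and quadruples $r,i,j,l$ of distinct states in a common block. By Eqs. (11) and (12), this condition can be checked from the cumulants. In Appendix E we prove the following.

*(i) Let $\mathbb W$ be nondegenerate. An irreducible rate matrix on the same states has the same first, second, and third cumulants of occupation times as $\mathbb W$ if and only if it is obtained from $\mathbb W$ by reversing some blocks. In that case the cumulants of all orders agree.*

*(ii) On every connected graph, $\mathbb W$ is nondegenerate for all rates outside a set of Lebesgue measure zero.*

For almost all rates, three orders of cumulants thus determine the graph, every traffic $\tau_e$, every $|j_e|$, the entropy production, and all higher cumulants of state observables. The reconstruction is explicit. In each block, one chooses the sign of one $\Omega_{rij}$, finds the other signs from Eq. (E1), and inverts the matrix $Z_{ij}=(c_{ij}+\Omega_{rij})/2$.

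Two orders are not enough. On a complete graph with $N\ge3$, add a small antisymmetric matrix to $\mathbb Z$ at fixed $\boldsymbol\pi$. The rates given by Eq. (5) remain positive, and all $c_{ij}$ are unchanged. Since $\rho_r=1-\sum_i\pi_iY_i$, all covariances of occupation times are unchanged as well. This gives a family of networks of dimension $(N-1)(N-2)/2$ that covariances cannot distinguish.

### E. Upper bound for fluctuations of state observables

Consider a nonconstant state observable with extreme weights $o_{\min}$ and $o_{\max}$. Let $I(q)$ be the large deviation rate function for the event $\hat o(t)\simeq q$. Let $T$ be the largest diagonal response $Z_{ii}$ over all choices of $r\ne i$. Then (Appendix F), for $o_{\min}\le q\le o_{\max}$,

$$I(q)\ge\frac1T\left(\sqrt{\frac{q-o_{\min}}{\mathcal O-o_{\min}}}-\sqrt{\frac{o_{\max}-q}{o_{\max}-\mathcal O}}\right)^2.\tag{15}$$

Two-state systems attain equality for all $q$. The bound is therefore optimal for given $T$, $\mathcal O$, $o_{\min}$, and $o_{\max}$.

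With $[\![\mathcal O]\!]=(o_{\max}-\mathcal O)(\mathcal O-o_{\min})/(o_{\max}-o_{\min})$, it implies

$$\langle\!\langle\mathcal O,\mathcal O\rangle\!\rangle\le2T[\![\mathcal O]\!]^2\le[\![\mathcal O]\!]^2\max_{r\neq i}\ \min_{\text{paths } r\to i}\ \sum_{e\in\text{path}}\frac4{\tau_e}.\tag{16}$$

The traffic bound of Ref. [4] has the same form as the last expression, with a sum over all edges in place of a single path.

### F. Relation to previous results

The proof of Eq. (6) uses, to first order, the equivalence between biasing trajectories and changing rates known as the Doob transform [14]. A closely related mechanism underlies the martingale derivations of FRRs [9,10]. In particular, Ref. [10] treats covariances of general trajectory functionals through history-conditioned responses, whereas Eqs. (6) and (7) contain only ordinary static responses. Recursions for cumulants are known in terms of the pseudoinverse of $\mathbb W$ [15] and in martingale theory [16]. Equation (7) is a resummed counterpart whose input is the response.

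The link between static responses and mean first-passage times is known [17]. In that language, $Z_{ii}$ is the mean commute time between $r$ and $i$ [18]. Likewise, $\Omega_{rij}$ is the difference between the mean times needed to tour three states in opposite orders, which vanishes at equilibrium [19]. Equation (C1) below is standard perturbation theory, related to Kac's moment formula [20]. To our knowledge, its solution for the response, Eq. (10b), is new.

The reversal ambiguity of the complete occupation law belongs to the theory of principal minors [13,21], and we do not claim it as new. The contribution of Sec. III D is that three orders of cumulants generically leave no further ambiguity, on any graph.

Other dissipation bounds based on time-symmetric data use waiting times or short-time fluctuations [22], while Eq. (13) uses only long-time occupation statistics. Its proof relies on the known procedure of state elimination [23]. Finally, two-state chains are known to be extremal at a fixed spectral gap [24], and Gaussian tail bounds in terms of hitting times are available [25]. Equation (15) is the sharp statement at a fixed maximal commute time.

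## IV. Example

Consider a ring $r\to i\to j\to r$ with forward rates $w_+$ and backward rates $w_-$. Put $w=w_++w_-$ and $Q=w^2-w_+w_-$. If $k_n$ is conjugate to the fraction of time in state $n$, and $z_n=\lambda+w-k_n$, the characteristic equation is

$$z_rz_iz_j-w_+w_-(z_r+z_i+z_j)=w_+^3+w_-^3 .$$

Fields $\alpha,\beta$ conjugate to $Y_i,Y_j$ correspond to $(k_r,k_i,k_j)=3(-\alpha-\beta,\alpha,\beta)$. Through third order,

$$\lambda=\frac{3w}{Q}(\alpha^2+\alpha\beta+\beta^2)-\frac9Q\,\alpha\beta(\alpha+\beta).\tag{17}$$

All covariances depend on the single number $c=3w/Q$, since $c_{ij}=c$, $c_{ii}=c_{jj}=2c$, and $b_i=b_j=-c$. Any value of $c$ is compatible with any cycle affinity $\mathcal F=3\ln(w_+/w_-)$.

The third cumulant, equal to $-18/Q$, resolves this:

$$\langle\!\langle Y_i,Y_i,Y_j\rangle\!\rangle=-\frac{c^2}{2}\Big[3+\tanh^2\frac{\mathcal F}{6}\Big].\tag{18}$$

Equation (9) gives $p_{ij}=9w_+w_-/Q^2$. The inverse FRRs then give the responses $3w_\pm/Q$, in agreement with direct inversion in Eq. (5). Equation (13) returns the exact entropy production, $(w_+-w_-)\ln(w_+/w_-)$.

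Longer and inhomogeneous rings can be treated in the same way. The four-state quantum dot network of Ref. [4] is such a ring. The occupation times of any three of its states give the magnitudes of its cycle current, $\Omega/\Delta$, and of its cycle affinity.

## V. Concluding remarks

In a nonequilibrium steady state, linear static responses determine all cumulants of state observables. Conversely, three orders of cumulants generically determine the responses, up to reversals that occupation times cannot detect.

The inverse relations require the observed states to be individual Markov states rather than pools of states. For degenerate rates, Eq. (10) leaves finitely many candidate rate matrices, and we have not determined which order of cumulants then suffices. Other open problems are the statistical error of Eq. (13) for finite data and the inversion of finite-time FRRs [6,9].

## Appendix A: Derivation of Eq. (5)

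We first recall the Poisson-equation form of the response (see, e.g., Refs. [6,9]). We write $\sum_{a|n}$ for a sum over directed edges with source $n$.

For any observable there is a vector $\boldsymbol u$, unique up to a constant, such that

$$o_n+\sum_{a|n}W_a\psi_a=\mathcal O\quad\text{for all }n,\qquad\psi_a=x_a+u_{t(a)}-u_{s(a)}.\tag{A1}$$

Indeed, this equation prescribes $\mathbb W^\intercal\boldsymbol u$ to be a vector orthogonal to $\boldsymbol\pi$, and such vectors form the range of $\mathbb W^\intercal$. Conversely, if the left-hand side is independent of $n$ for some $\boldsymbol u$, averaging over $\boldsymbol\pi$ shows that it equals $\mathcal O$.

In every steady state, $\sum_a\varphi_a(u_{t(a)}-u_{s(a)})=0$. The mean at perturbed rates is therefore $\sum_n\pi_n[o_n+\sum_{a|n}W_a\psi_a]$, with $\psi_a$ held at its unperturbed value. Differentiating, and using Eq. (A1) and $\sum_nd_a\pi_n=0$, we obtain

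$$d_a\mathcal O=\varphi_a\psi_a.\tag{A2}$$

For a zero-mean state observable, Eq. (A1) reads $\boldsymbol u^\intercal\mathbb K=\boldsymbol y^\intercal$, where $y_n=\pi_no_n$. For $Y_i$ we have $\boldsymbol y^i=\boldsymbol\delta_i-\boldsymbol\delta_r$, where $\boldsymbol\delta_n$ are unit vectors. By Eq. (A2), the sum (4) telescopes to $Z_{ij}=u^i_j-u^i_r$. Choosing $u^i_r=0$ gives $\sum_{m\ne r}Z_{im}K_{mn}=\delta_{in}$ for $n\neq r$, which is Eq. (5).

It follows that

$$\pi_iZ_{ij}=\int_0^\infty\big[e^{\mathbb W^{(r)}t}\big]_{ij}\,dt.\tag{A3}$$

This is the mean time spent in $i$ before reaching $r$, starting from $j$. Hence $Z_{ij}\geq0$, and $Z_{ij}>0$ exactly when $i$ can be reached from $j$ without visiting $r$. By the strong Markov property, $Z_{ij}/Z_{ii}$ is the probability of reaching $i$ before $r$, so $Z_{ij}\le Z_{ii}$. We set $Z_{ir}=Z_{ri}=0$.

## Appendix B: Proof of fluctuation-response relations (6) and (7)

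For weights $(o,x)$, let $\Lambda(o,x;X)$ be the Perron eigenvalue of the tilted generator

$$(\mathbb L\boldsymbol f)_n=o_nf_n+\sum_{a|n}W_a\big(e^{x_a}f_{t(a)}-f_n\big).\tag{B1}$$

This eigenvalue is simple, and thus analytic in all its arguments. The function $\lambda(\boldsymbol k)$ is $\Lambda$ evaluated at $o=\sum_\alpha k_\alpha o^\alpha$ and $x=\sum_\alpha k_\alpha x^\alpha$.

Let $\boldsymbol u'$ and $\psi'_a$ solve Eq. (A1) for $\mathcal O'$. Conjugate the generator with weights $(o+\epsilon o',x+\epsilon x')$ by $\operatorname{diag}(e^{\epsilon u'_n})$. The result acts as

$$(o_n+\epsilon o'_n)f_n+\sum_{a|n}W_a\big(e^{x_a+\epsilon\psi'_a}f_{t(a)}-f_n\big).$$

Subtract the generator with weights $(o,x)$ and rates $W_ae^{\epsilon\psi'_a}$. The difference is diagonal, with entries

$$\epsilon o'_n+\sum_{a|n}W_a\big(e^{\epsilon\psi'_a}-1\big)=\epsilon\mathcal O'+O(\epsilon^2).$$

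Consequently,

$$\partial_\epsilon\Lambda(o+\epsilon o',x+\epsilon x';X)\big|_{\epsilon=0}=\mathcal O'+\sum_a\psi'_a\,d_a\Lambda(o,x;X).\tag{B2}$$

Applying $\partial_{k_1}\cdots\partial_{k_\ell}$ at $\boldsymbol k=0$ and using Eq. (A2) gives Eq. (6a). Since $\psi'_{-e}=-\psi'_{+e}$, we have $\sum_a\psi'_ad_a=2\sum_e\psi'_{+e}d_{S_e}$ and $d_{S_e}\mathcal O'=\tau_e\psi'_{+e}/2$. This gives Eq. (6b).

To prove Eq. (7), associate with any real $\{\xi_a\}$ an observable $\tilde{\mathcal O}$ with fixed weights

$$\tilde o_n=ko_n+\sum_{a|n}W_aF(\xi_a),\qquad\tilde x_a=kx_a .$$

Its response $d_a\tilde{\mathcal O}$ is the right-hand side of Eq. (7a), and its mean is the right-hand side of Eq. (7b). By Eqs. (A1) and (A2), Eq. (7a) holds if and only if $\xi_a=kx_a+u_{t(a)}-u_{s(a)}$ for some $\boldsymbol u$ and the expression

$$\tilde o_n+\sum_{a|n}W_a\xi_a=ko_n+\sum_{a|n}W_a\big(e^{\xi_a}-1\big)$$

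is independent of $n$. Its value is then $\tilde{\mathcal O}$.

This condition states that $f_n=e^{u_n}$ is a positive eigenvector of the generator (B1) with weights $(ko,kx)$, with eigenvalue $\tilde{\mathcal O}$. By the Perron–Frobenius theorem, such a vector exists, is unique up to a factor, and has eigenvalue $\lambda(k)$. This proves existence, uniqueness, and Eq. (7b).

## Appendix C: Proof of inverse fluctuation-response relations (10)

The argument applies to any irreducible rate matrix, with $\mathbb Z$ defined by Eq. (5).

Take a zero-mean state observable and put $y_n=\pi_no_n$. Define $\boldsymbol u$ and $\boldsymbol v$ by

$$\boldsymbol u^\intercal\mathbb K=\boldsymbol y^\intercal,\qquad\mathbb K\boldsymbol v=\boldsymbol y,\qquad\boldsymbol\pi\cdot\boldsymbol u=\boldsymbol\pi\cdot\boldsymbol v=0 .$$

Let $\boldsymbol f$ be the Perron vector of the generator (B1) with weights $(ko,0)$, normalized by $\boldsymbol\pi\cdot\boldsymbol f=1$. Multiplying the eigenvalue equation by $\pi_n$ gives

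$$(\boldsymbol f^\intercal\mathbb K)_n=(ky_n-\lambda\pi_n)f_n .$$

Summing over $n$ yields $\lambda=k\,\boldsymbol y\cdot\boldsymbol f$.

Expand $\boldsymbol f=\boldsymbol 1+k\boldsymbol f_1+k^2\boldsymbol f_2+\dots$ and $\lambda=\lambda_2k^2+\lambda_3k^3+\dots$. The first order gives $\boldsymbol f_1=\boldsymbol u$, so $\lambda_2=\boldsymbol y\cdot\boldsymbol u$. The second gives $(\boldsymbol f_2^\intercal\mathbb K)_n=y_nu_n-\lambda_2\pi_n$, so

$$\lambda_3=\boldsymbol y\cdot\boldsymbol f_2=\boldsymbol f_2^\intercal\mathbb K\boldsymbol v=\sum_ny_nu_nv_n .$$

For two observables, $\boldsymbol y^2\cdot\boldsymbol u^1=(\boldsymbol u^1)^\intercal\mathbb K\boldsymbol v^2=\boldsymbol y^1\cdot\boldsymbol v^2$. Polarization therefore gives

$$\langle\!\langle\mathcal O_1,\mathcal O_2\rangle\!\rangle=\boldsymbol y^1\cdot(\boldsymbol u^2+\boldsymbol v^2),\qquad
\langle\!\langle\mathcal O_1,\mathcal O_2,\mathcal O_3\rangle\!\rangle=\sum_{(\alpha\beta\gamma)}\sum_ny_n^\alpha u_n^\beta v_n^\gamma,\tag{C1}$$

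where $(\alpha\beta\gamma)$ runs over the six orderings of the three labels.

For $Y_i$, Eq. (5) gives $u^i_n=u^i_r+Z_{in}$ and $v^i_n=v^i_r+Z_{ni}$. The first formula in Eq. (C1) then yields Eq. (10a), and also $c_{ii}=2Z_{ii}$. The observable $\rho_r-1$ has $\boldsymbol y=\boldsymbol\delta_r-\boldsymbol\pi$, so the same formula yields $b_i=u^i_r+v^i_r$.

In the second formula, each ordering contributes

$$(u^\beta_r+Z_{\beta\alpha})(v^\gamma_r+Z_{\alpha\gamma})-u^\beta_rv^\gamma_r=Z_{\beta\alpha}Z_{\alpha\gamma}+u^\beta_rZ_{\alpha\gamma}+v^\gamma_rZ_{\beta\alpha}.$$

After summing over orderings, the unknown constants $u_r^i$ and $v_r^i$ appear only through the measurable sums $b_i$:

$$\langle\!\langle Y_i,Y_j,Y_l\rangle\!\rangle=\sum_{(\alpha\beta\gamma)}Z_{\beta\alpha}Z_{\alpha\gamma}+b_ic_{jl}+b_jc_{il}+b_lc_{ij}.\tag{C2}$$

For the labels $(i,i,j)$, the remaining sum equals

$$2Z_{ij}Z_{ji}+2Z_{ii}(Z_{ij}+Z_{ji})=2Z_{ij}Z_{ji}+c_{ii}c_{ij}.$$

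Solving for $Z_{ij}Z_{ji}$ gives Eq. (10b).

## Appendix D: Derivation of Eq. (13)

For $m\neq n$, let $g_{mn}=-K_{nm}$ be the total flux from $m$ to $n$, and define $\sigma(g)=\sum_{m\ne n}g_{mn}\ln(g_{mn}/g_{nm})$. The log-sum inequality gives $\sigma(g)\le\dot\sigma$, with equality when there are no parallel edges.

Eliminate a state $h\notin\{r,i,j\}$ by taking the Schur complement of $\mathbb K$. The result is again a flux matrix with vanishing row and column sums, and

$$g'_{mn}=g_{mn}+\frac{g_{mh}g_{hn}}{\Phi},\qquad\Phi=\sum_ng_{hn}=\sum_mg_{mh}.\tag{D1}$$

The inverse of a Schur complement is a submatrix of the inverse, so the remaining elements of $\mathbb Z$ do not change.

The log-sum inequality gives

$$\sigma(g')\le\sum_{m\ne n}g_{mn}\ln\frac{g_{mn}}{g_{nm}}+\sum_{m,n}\frac{g_{mh}g_{hn}}{\Phi}\Big(\ln\frac{g_{mh}}{g_{hm}}+\ln\frac{g_{hn}}{g_{nh}}\Big)=\sigma(g).$$

Both sums exclude $h$, and the terms with $m=n$ in the second sum vanish.

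Repeat the elimination until only $r,i,j$ remain. Their $2\times2$ response matrix has determinant $Z_{ii}Z_{jj}-Z_{ij}Z_{ji}=\Delta$, which is positive by the matrix-tree theorem. Inverting it and using the vanishing row and column sums, we find the reduced fluxes

$$\begin{aligned}
\Delta\,g_{ij}&=Z_{ji},&\Delta\,g_{jr}&=Z_{ii}-Z_{ij},&\Delta\,g_{ri}&=Z_{jj}-Z_{ij},\\
\Delta\,g_{ji}&=Z_{ij},&\Delta\,g_{rj}&=Z_{ii}-Z_{ji},&\Delta\,g_{ir}&=Z_{jj}-Z_{ji}.
\end{aligned}$$

The reduced network thus carries the cycle current

$$J=-\Omega_{rij}/\Delta .\tag{D2}$$

Its traffics are $c_{ij}/\Delta$, $(c_{ii}-c_{ij})/\Delta$, and $(c_{jj}-c_{ij})/\Delta$. An edge with traffic $\tau$ contributes $2|J|\operatorname{artanh}(|J|/\tau)$ to the entropy production. Summing the three contributions gives Eq. (13).

Now take a ring with at least four states and current $J$, and let $m,h,n$ be consecutive. Then $g_{mn}=0$ and $g_{mh}-g_{hm}=g_{hn}-g_{nh}=J$. Equation (D1) gives

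$$g'_{mn}-g'_{nm}=J,\qquad \frac{g'_{mn}}{g'_{nm}}=\frac{g_{mh}\,g_{hn}}{g_{hm}\,g_{nh}}.$$

Elimination preserves both the current and the affinity, so Eq. (13) is an equality for rings.

## Appendix E: Proof of the reconstruction statements

*Decomposition into blocks.* Write $\mathbb K=\sum_D\mathbb K_D$, where $\mathbb K_D$ contains the fluxes within the block $D$ and its diagonal is chosen to make the column sums vanish.

Its row sums vanish too. To see this, remove a state $n\in D$ and consider the component containing $D\setminus\{n\}$. This component exchanges probability with the rest of the network only along the edges of $D$ at $n$. By stationarity, the net flux along these edges is zero.

For a zero-sum vector $\boldsymbol y$ supported in $D$, solve $\boldsymbol u^\intercal\mathbb K_D=\boldsymbol y^\intercal$ on $D$. Give every outside state the value of $\boldsymbol u$ at the state through which it is attached to $D$. The extended vector is constant on every other block, so $\boldsymbol u^\intercal\mathbb K=\boldsymbol y^\intercal$. Hence, for $r\in D$, the restriction of $\mathbb Z$ to $D\setminus\{r\}$ is the inverse of $\mathbb K_D^{(r)}$.

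Let $\mathbb W'$ be irreducible and have the same first three orders of cumulants as $\mathbb W$. In particular, $\boldsymbol\pi'=\boldsymbol\pi$. Two states $i,j$ that share no block are separated by some state $r$, for which $c_{ij}=0$. Equations (10a) and (A3), applied to $\mathbb W'$, then give $W'_{ij}=W'_{ji}=0$.

All transitions of $\mathbb W'$ thus lie within blocks of the original graph. A path leaving a block can return only through the same state, so $\mathbb W'$ is irreducible within each block. The decomposition above therefore applies to $\mathbb W'$ as well.

*Relative signs.* For zero-sum vectors, define $\mathcal Z(\boldsymbol y,\boldsymbol y')=\boldsymbol u\cdot\boldsymbol y'=\boldsymbol y\cdot\boldsymbol v'$, in the notation of Appendix C. This bilinear form does not depend on a reference state. With $\mathcal A(\boldsymbol y,\boldsymbol y')=\mathcal Z(\boldsymbol y,\boldsymbol y')-\mathcal Z(\boldsymbol y',\boldsymbol y)$, we have

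$$\Omega_{rij}=\mathcal A(\boldsymbol\delta_i-\boldsymbol\delta_r,\boldsymbol\delta_j-\boldsymbol\delta_r).$$

Bilinearity shows that $\Omega_{rij}$ is antisymmetric in all three indices and that

$$\Omega_{rij}+\Omega_{rjl}+\Omega_{rli}+\Omega_{ilj}=0.\tag{E1}$$

By Eq. (11), $\Omega'=\pm\Omega$ on each triple. Take four states in one block and subtract Eq. (E1) for $\mathbb W'$ from Eq. (E1) for $\mathbb W$. The terms whose sign has changed must sum to zero.

If one or three signs have changed, a single term of Eq. (E1) vanishes. If two have changed, two triples sharing a pair of states have equal $\Omega^2$. Condition (14) excludes both cases, so either all four signs change or none does.

Any two triples in a block are linked by replacing one state at a time, so the sign is common to the block. This is trivially true for blocks of at most three states. By Eq. (10a), the restriction of $\mathbb Z'$ to each block equals that of $\mathbb Z$ or its transpose. Hence $\mathbb K'_D=\mathbb K_D$ or $\mathbb K'_D=\mathbb K_D^\intercal$, which proves the "only if" part of (i).

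*Invariance under reversal.* Expand $\det[\mathbb W+\operatorname{diag}(\boldsymbol k)-\lambda]$ in permutations. Every cycle with nonzero weight lies within one block. Reversing $D$ preserves the diagonal of $\mathbb W$ and replaces $W_{mn}$ by $W_{nm}\pi_m/\pi_n$ inside $D$. This exchanges the weight of each cycle in $D$ with that of the opposite cycle. The determinant, and therefore $\lambda(\boldsymbol k)$, is unchanged. This completes the proof of (i).

*Genericity.* The quantities $\Omega_{rij}^2$ and $\Omega_{rij}^2-\Omega_{ril}^2$ are rational functions of the rates, and are continuous on the set of irreducible rate matrices. To prove (ii), it suffices to make each of them nonzero for one choice of rates on a connected spanning subgraph.

Mark the three or four states involved. They lie in a 2-connected block. We use the standard fact that any edge of a 2-connected graph with at least four vertices can be either contracted or deleted without losing 2-connectivity. Indeed, if contraction fails, the two ends of the edge separate the graph. They are then joined by two further internally disjoint paths, so the edge can be deleted.

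Apply this fact to edges at unmarked vertices until only marked vertices remain. A 2-connected graph on three or four vertices has a cycle through all of them. Undoing the contractions gives disjoint trees, one containing each marked state, joined cyclically by single edges. Attach all remaining states by trees. The resulting spanning subgraph has a single cycle, and the marked states are attached to it at distinct points.

For a bridge between $n$ and $n'$ carrying flux $\varphi$ in each direction, put $\boldsymbol y=\boldsymbol\delta_n-\boldsymbol\delta_{n'}$. The vector equal to $1/\varphi$ on the side of $n$ and to zero elsewhere solves both $\boldsymbol u^\intercal\mathbb K=\boldsymbol y^\intercal$ and $\mathbb K\boldsymbol v=\boldsymbol y$. Thus $\mathcal A(\boldsymbol y,\cdot)=0$, and each marked state may be replaced by its attachment point on the cycle.

Choose uniform $\boldsymbol\pi$, fluxes $\gamma_e\pm J/2$ on the cycle, and symmetric fluxes on the bridges. Eliminating the trees does not affect the cycle, and Eq. (D2) gives $\Omega_{rij}^2=J^2\Delta^2$. At $J=0$, Eq. (D1) is the series law for the resistances $1/\gamma_e$. Therefore

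$$\Delta\big|_{J=0}=\frac{R_1R_2R_3}{R_1+R_2+R_3},$$

where $R_1,R_2,R_3$ are the resistances of the arcs between $r,i,j$. Hence $\Omega_{rij}\neq0$ for small $J\neq0$.

With four marked states, $l$ is next to $r$ or $i$ in their cyclic order. Let the resistance of that arc tend to zero while the other three stay fixed. Then $\Delta|_{J=0}$ tends to zero for the triple $r,i,l$, but not for $r,i,j$. Fixing this resistance at a small value and then taking $J\neq0$ small gives $\Omega_{rij}^2\ne\Omega_{ril}^2$. This proves (ii).

## Appendix F: Derivation of Eqs. (15) and (16)

By the Donsker–Varadhan theorem [26], the vector $\boldsymbol\mu$ of time fractions has the rate function

$$\mathcal I(\boldsymbol\mu)=\sup_{\boldsymbol f>0}\Big[-\sum_n\mu_n\frac{(\mathbb W^\intercal\boldsymbol f)_n}{f_n}\Big],$$

and $I(q)$ is its minimum subject to $\sum_no_n\mu_n=q$.

Put $\eta_n=\mu_n/\pi_n$ and take $f_n=1+(\beta-1)Z_{in}/Z_{ii}$ with $\beta>0$. This vector is positive because $0\le Z_{in}\le Z_{ii}$. By Appendix A,

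$$\pi_n(\mathbb W^\intercal\boldsymbol f)_n=(\beta-1)(\delta_{rn}-\delta_{in})/Z_{ii}.$$

Since $f_r=1$ and $f_i=\beta$,

$$\mathcal I(\boldsymbol\mu)\ge\sup_{\beta>0}\frac{\eta_i+\eta_r-\eta_i/\beta-\beta\eta_r}{Z_{ii}}=\frac{(\sqrt{\eta_i}-\sqrt{\eta_r})^2}{Z_{ii}}.\tag{F1}$$

Choose $i$ and $r$ where $\eta_n$ is largest and smallest. The two ratios under the square roots in Eq. (15) are weighted averages of $\eta_n$, with nonnegative weights proportional to $\pi_n(o_n-o_{\min})$ and $\pi_n(o_{\max}-o_n)$. Both lie between $\eta_r$ and $\eta_i$, which proves Eq. (15). For two states, our test vectors include all positive vectors up to a factor, and every step is an equality.

Near $q=\mathcal O$, the two sides of Eq. (15) behave as $(q-\mathcal O)^2/(2\langle\!\langle\mathcal O,\mathcal O\rangle\!\rangle)$ and $(q-\mathcal O)^2/(4T[\![\mathcal O]\!]^2)$. This gives the first inequality in Eq. (16).

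For the second, apply Eq. (6) with $\ell=1$ to $Y_i$, which gives $2Z_{ii}=\sum_e\tau_e\psi_{+e}^2$. Along any simple path from $r$ to $i$, Eq. (4) and the Cauchy–Schwarz inequality give

$$Z_{ii}^2=\Big(\sum_{a\in\text{path}}\psi_a\Big)^2\le2Z_{ii}\sum_{e\in\text{path}}\frac1{\tau_e}.$$

Dividing by $Z_{ii}$ completes the proof.
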